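\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
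\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fsf}{\mathsf{F}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Hsf}{\mathsf{H}}
\newcommand{\Ksf}{\mathsf{K}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\opp}{\mathrm{i}}
\newcommand{\wt}{\mathsf{p}}
\newcommand{\gap}{\mathsf{m}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Antipodal limit points and PS-measures]{Antipodal limit points and uniqueness of Patterson--Sullivan measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Zimmer proved that a Zariski dense transverse group of divergence type has a unique Patterson--Sullivan measure on the vector-valued horofunction boundary. We reach the same conclusion as soon as one limit point is transverse to all the others. No regularity is assumed, and the functional may vary in a cone with non-empty interior in the dual of the whole Cartan subspace. In a product of rank one groups this covers every Zariski dense discrete subgroup whose limit set is not a product. We also show that some hypothesis is needed: for general Zariski dense discrete subgroups, divergence implies neither uniqueness nor that the conical limit set has positive measure.
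\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gsf$ be a connected semisimple Lie group which has finite center and no compact factors, and let $X=\Gsf/\Ksf$ be its symmetric space. We write $\mfa$ for a Cartan subspace, $\kappa:\Gsf\to\mfa^+$ for the Cartan projection, $\Delta$ for the simple restricted roots, $\omega_\alpha$ for the fundamental weights, and $\opp^*$ for the opposition involution of $\Delta$. A non-empty set $\theta\subset\Delta$ determines a flag manifold $\Fc_\theta=\Gsf/\Psf_\theta$ and a space of functionals $\mfa_\theta^*={\rm span}\{\omega_\alpha\}_{\alpha\in\theta}$. We put $\bar\theta:=\theta\cup\opp^*\theta$, and we denote the limit set of a discrete subgroup $\Ga<\Gsf$ by $\La_\theta(\Ga)\subset\Fc_\theta$.

Kim and Zimmer \cite{KZa} attached to $\theta$ a compact $\Gsf$-space $\partial_\theta X$, the \emph{vector-valued horofunction boundary}. It contains $\Fc_\theta$ and carries a cocycle $B_\theta$ which extends the partial Iwasawa cocycle. So Quint's notion of Patterson--Sullivan measure \cite{Quint} makes sense on it.

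\begin{definition}
Let $\Ga<\Gsf$ be discrete, $\phi\in\mfa_\theta^*$, and $\delta\ge0$. A \emph{$(\Ga,\phi,\delta)$-Patterson--Sullivan measure} on $\partial_\theta X$ is a Borel probability measure $\mu$ with
$$
\mu(\ga Y)=\int_Y e^{-\delta\phi B_\theta(\ga,\xi)}\,d\mu(\xi)
$$
for all $\ga\in\Ga$ and all Borel sets $Y$. Let $\delta^\phi(\Ga)$ be the exponential growth rate of $\#\{\ga\in\Ga:\phi(\kappa(\ga))\le T\}$. The pair $(\Ga,\phi)$ is of \emph{divergence type} if
$$
\delta^\phi(\Ga)<+\infty\quad\text{and}\quad\sum_{\ga\in\Ga}e^{-\delta^\phi(\Ga)\phi(\kappa(\ga))}=+\infty.
$$
\end{definition}

The main theorem of \cite{KZa} (Theorems 1.6 and 6.3 there) concerns \emph{$\Psf_\theta$-transverse} groups. These satisfy two conditions: every escaping sequence has $\alpha(\kappa(\ga_n))\to+\infty$ for all $\alpha\in\theta$ (regularity), and any two distinct points of $\La_{\bar\theta}(\Ga)$ are transverse (antipodality). The theorem says that if such a group is sufficiently irreducible and $(\Ga,\phi)$ is of divergence type, then the $(\Ga,\phi,\delta^\phi(\Ga))$-Patterson--Sullivan measure on $\partial_\theta X$ is unique, ergodic, and concentrated on the conical limit set.

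That result builds on work of Canary--Zhang--Zimmer \cite{CZZ} and Kim--Oh--Wang \cite{KOW} on flag manifolds, and the Borel Anosov case goes back to Lee--Oh \cite{LO}. In \cite{KZb}, Kim and Zimmer obtained existence and uniqueness on larger flag manifolds, still for $\Psf_\theta$-transverse groups and $\phi\in\mfa_\theta^*$.

\subsection{Antipodal points}

We remove regularity, ask for antipodality at one point only, and allow more functionals.

\begin{definition}
Let $\sigma\subset\Delta$ be non-empty. A \emph{$\sigma$-antipodal point} of $\Ga$ is a point of $\La_{\bar\sigma}(\Ga)$ which is transverse to every other point of $\La_{\bar\sigma}(\Ga)$. For $\sigma\subset\theta$ we set
$$
\Cc_{\sigma,\theta}:=\Big\{\sum_{\alpha\in\theta}c_\alpha\omega_\alpha : c_\alpha\le0\text{ for all }\alpha\in\theta\smallsetminus\sigma\Big\}\subset\mfa_\theta^*.
$$
\end{definition}

\begin{theorem}[see Theorem~\ref{thm:main} below]\label{thm:main intro}
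Suppose $\sigma\subset\theta\subset\Delta$ and $\Ga<\Gsf$ is a Zariski dense discrete subgroup with a $\sigma$-antipodal point. If $\phi\in\Cc_{\sigma,\theta}$ and $(\Ga,\phi)$ is of divergence type, then $\partial_\theta X$ carries exactly one $(\Ga,\phi,\delta^\phi(\Ga))$-Patterson--Sullivan measure $\mu$. It is ergodic, and it is concentrated on the contracting conical limit set:
$$
\mu(\La_\theta^{\rm concon}(\Ga))=1.
$$
In particular, $\mu$ is supported on $\La_\theta(\Ga)\subset\Fc_\theta$.
\end{theorem}

As in \cite{KZa}, Zariski density can be weakened to strong irreducibility. Since $\Cc_{\theta,\theta}=\mfa_\theta^*$, the case $\sigma=\theta$ already contains the main theorem of \cite{KZa}. It also applies to groups which are not transverse, such as the rank one groups of convex projective geometry (Example~\ref{ex:convex}). For such groups the existence of a measure on $\Fc_\theta$ is part of the conclusion.

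\subsection{Non-Borel Anosov groups}

The cone $\Cc_{\sigma,\Delta}$ has non-empty interior in $\mfa^*$, while $\mfa_\sigma^*$ is a proper subspace when $\sigma\ne\Delta$. So Theorem~\ref{thm:main intro} goes beyond \cite{KZb} even for Anosov groups, where divergence is automatic.

\begin{corollary}[see Section~\ref{sec:Anosov}]\label{cor:Anosov}
Suppose $\Ga<\Gsf$ is Zariski dense and $\Psf_\sigma$-Anosov. For every $\phi\in\Cc_{\sigma,\Delta}$ with $\delta^\phi(\Ga)<+\infty$ there is exactly one $(\Ga,\phi,\delta^\phi(\Ga))$-Patterson--Sullivan measure on $\partial_\Delta X$. It is ergodic and supported on the Furstenberg boundary $\Fc_\Delta$.
\end{corollary}

Every simple root in $\sigma$ lies in $\Cc_{\sigma,\Delta}$. For projective Anosov subgroups of $\SL(d,\Rb)$, the cone also contains the functionals
$$
{\rm diag}(\lambda_1,\dots,\lambda_d)\mapsto\sum_{j\ge2}t_j(\lambda_1-\lambda_j),\qquad t_2\ge\dots\ge t_d\ge0,
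$$
which include those used to define the affinity exponent in \cite{PSW}.

\subsection{Groups without antipodal points}

A Zariski dense group can fail to have a $\Delta$-antipodal point only if its limit set is closed under an operation coming from the Weyl group (Proposition~\ref{prop:dichotomy}). In products of rank one groups this takes a simple form.

\begin{corollary}[see Section~\ref{sec:existence}]\label{cor:products}
Suppose $\Gsf$ is a product of rank one simple groups and $\Ga<\Gsf$ is Zariski dense and discrete. Assume that $\La_\Delta(\Ga)$ does not split as a product along any partition of the factors into two non-empty sets. Then the conclusions of Theorem~\ref{thm:main intro} hold on $\partial_\Delta X$ for every $\phi\in\mfa^*$ such that $(\Ga,\phi)$ is of divergence type.
\end{corollary}

One would like to have Theorem~\ref{thm:main intro} for all Zariski dense discrete subgroups. Each of its conclusions fails in that generality.

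\begin{theorem}[see Section~\ref{sec:counter}]\label{thm:counter}
In each case below there exist a Zariski dense discrete subgroup $\Ga<\Gsf$ and $\phi\in\mfa^*$ such that $(\Ga,\phi)$ is of divergence type and the stated property holds.
\begin{enumerate}
\item $\Gsf=\PSL(2,\Rb)\times\PSL(2,\Rb)$. There are non-ergodic $(\Ga,\phi,\delta^\phi(\Ga))$-Patterson--Sullivan measures on $\La_\Delta(\Ga)$, and there are others on $\partial_\Delta X$ which give $\Fc_\Delta$ measure zero.
\item $\Gsf=\SL(3,\Rb)\times\SL(3,\Rb)$. Some $(\Ga,\phi,\delta^\phi(\Ga))$-Patterson--Sullivan measure on $\La_\Delta(\Ga)$ gives the conical limit set measure zero.
\end{enumerate}
\end{theorem}

Part (1) is elementary. Part (2) shows that the Hopf--Tsuji--Sullivan dichotomy does not extend to all Zariski dense discrete subgroups in higher rank. Two questions are left open. We do not know whether the sign condition defining $\Cc_{\sigma,\theta}$ is needed, and we have no Zariski dense counterexample in a simple group.

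\subsection{Related work}

An antipodal point plays the part of an endpoint of a rank one geodesic. That one such geodesic suffices for Patterson--Sullivan theory was shown by Link--Picaud \cite{LP} in non-positive curvature, by Blayac \cite{Blayac} for Hilbert metrics (see also \cite{BZ}), and by Coulon \cite{Coulon} and Yang \cite{Yang} for actions with a contracting element. Those results concern the Busemann cocycle of a metric. Here $\phi\circ\kappa$ need not define a metric, and $X$ has no contracting geodesics in higher rank.

The second moment and covering arguments below follow the classical pattern of \cite{AS,Roblin}; see also \cite{BCZZ}. Proposition~\ref{prop:ordering} is a local version of the ordering of overlapping shadows found in \cite{LO} and \cite[Section 6]{KZa}, and the use of limits of normalized matrices is taken from \cite{KZa}. The sign condition lets us use submultiplicativity of norms, as is done for random matrix products in \cite{GL}.

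\subsection{Outline of Paper}

Section~\ref{sec:notation} sets up notation and recalls what we need from \cite{KZa}. In Section~\ref{sec:shadows} we show that translates of a small neighborhood of an antipodal point overlap as shadows do in rank one. Section~\ref{sec:uniqueness} proves the main theorem, Section~\ref{sec:existence} studies when antipodal points exist, and Section~\ref{sec:counter} constructs the counterexamples.

\section{Notations for semisimple Lie groups}\label{sec:notation}

\subsection{Linear representations}\label{sec:reps}

For each $\alpha\in\Delta$ fix a Tits representation $\Phi_\alpha:\Gsf\to\SL(V_\alpha)$ and a $\Ksf$-invariant inner product, as in \cite[Section 3]{KZa}. Let $\norm{g}_\alpha\ge1$ be the operator norm of $\Phi_\alpha(g)$. The representation is irreducible, and for some $N_\alpha\in\Nb$,
$$
N_\alpha\omega_\alpha(\kappa(g))=\log\norm{g}_\alpha,\qquad
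\alpha(\kappa(g))=\log\frac{\norm{g}_\alpha^2}{\norm{\wedge^2\Phi_\alpha(g)}}.
$$
The second identity gives
\begin{equation}\label{eqn:gap}
\alpha(\kappa(gh))\ge\alpha(\kappa(g))+\alpha(\kappa(h))+2\log\frac{\norm{gh}_\alpha}{\norm{g}_\alpha\norm{h}_\alpha}.
\end{equation}
We abbreviate $[g]_\alpha:=\Phi_\alpha(g)/\norm{g}_\alpha$ and $\gap_\theta(g):=\min_{\alpha\in\theta}\alpha(\kappa(g))$.

A point $x\in\Fc_\theta$ gives lines $x_\alpha\subset V_\alpha$ for $\alpha\in\theta$, and these lines determine $x$. A point $y\in\Fc_{\opp^*\theta}$ gives hyperplanes $y^\alpha\subset V_\alpha$ for $\alpha\in\theta$. Both assignments are continuous and equivariant. If $x$ and $y$ are transverse, then $x_\alpha\not\subset y^\alpha$ for all $\alpha\in\theta$.

We write $g_n\to x\in\Fc_\theta$ if, for each $\alpha\in\theta$, every limit point of $[g_n]_\alpha$ has image $x_\alpha$. Equivalently, $\gap_\theta(g_n)\to+\infty$ and $k_n\Psf_\theta\to x$, where $k_n\in\Ksf$ and $g_n\in k_ne^{\kappa(g_n)}\Ksf$. The \emph{limit set} $\La_\theta(\Ga)$ consists of all such limits of sequences in $\Ga$. It is closed and $\Ga$-invariant.

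\subsection{The horofunction boundary}

Let $o=\Ksf\in X$ and $b_{go}(ho)=\kappa(h^{-1}g)-\kappa(g)$. The points of $\partial_\theta X$ are the locally uniform limits $\xi$ of the functions $b_z$, as $z\in X$ escapes, where only the coordinates $\omega_\alpha$ with $\alpha\in\theta$ are retained. The cocycle is $B_\theta(g,\xi)=\xi(g^{-1}o)$. We use it in the multiplicative form
$$
J_\alpha(g,\xi):=e^{N_\alpha\omega_\alpha B_\theta(g,\xi)},\qquad J_\alpha(gh,\xi)=J_\alpha(g,h\xi)J_\alpha(h,\xi).
$$
The following facts are proved in \cite[Section 4]{KZa}.
\begin{enumerate}[label=(H\arabic*)]
\item $\partial_\theta X$ is a compact metrizable $\Gsf$-space. Convergence in it is pointwise convergence of the functions $J_\alpha(\cdot,\xi)$, $\alpha\in\theta$.
\item Each $\xi\in\partial_\theta X$ is \emph{represented} by a tuple $(E_\alpha)_{\alpha\in\theta}$ of norm one endomorphisms, in the sense that $J_\alpha(g,\xi)=\norm{\Phi_\alpha(g)E_\alpha}$ for all $g\in\Gsf$.
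\item $\Fc_\theta$ embeds equivariantly in $\partial_\theta X$. A point $x\in\Fc_\theta$ is represented by any norm one tuple with $\im E_\alpha=x_\alpha$.
\item\label{item:existence} If $\delta^\phi(\Ga)<+\infty$, then a $(\Ga,\phi,\delta^\phi(\Ga))$-Patterson--Sullivan measure on $\partial_\theta X$ exists.
\end{enumerate}
It follows that $\norm{g^{-1}}_\alpha^{-1}\le J_\alpha(g,\xi)\le\norm{g}_\alpha$, that $g\xi$ is represented by the normalizations of the $\Phi_\alpha(g)E_\alpha$, and that a limit of representatives represents the limit. For $\sigma\subset\theta$, forgetting coordinates gives a continuous equivariant map $\partial_\theta X\to\partial_\sigma X$.

\begin{lemma}\label{lem:rank one}
If $(E_\alpha)$ represents $x\in\Fc_\theta$, then $\im E_\alpha=x_\alpha$ for all $\alpha\in\theta$.
\end{lemma}

\begin{proof}
Fix $\alpha$, write $E=E_\alpha$, and let $v\in x_\alpha$ be a unit vector. Then $\norm{[g]_\alpha E}=\norm{[g]_\alpha v}$ for all $g$. Take $g=e^{tH}k^{-1}$ with $k\in\Ksf$ and $H$ in the interior of $\mfa^+$, and let $t\to+\infty$. We get $\norm{E^*u}=\abs{\langle u,v\rangle}$ for every unit vector $u\in y_\alpha$ and every $y\in\Fc_\theta$. The choice $u=v$ gives $\norm{E^*v}=1=\norm{E}$, so $EE^*v=v$. Hence $EE^*-vv^*$ is positive semidefinite. It vanishes on all the lines $y_\alpha$, and these span $V_\alpha$. Thus $EE^*=vv^*$.
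\end{proof}

\subsection{Shadows}

For $g\in\Gsf$ and $0<r<1$, set
$$
\Oc_r^\theta(g):=g\cdot\{\xi\in\partial_\theta X:J_\alpha(g,\xi)>r\norm{g}_\alpha\text{ for all }\alpha\in\theta\}.
$$
These are the shadows of \cite{KZa} with a multiplicative parameter; the two families are cofinal. The \emph{conical limit set} $\La_\theta^{\rm con}(\Ga)$ consists of the points which, for some $r$, lie in $\Oc_r^\theta(\ga_n)$ for an infinite sequence of distinct $\ga_n\in\Ga$. Requiring also $\gap_\theta(\ga_n)\to+\infty$ defines the \emph{contracting conical limit set} $\La_\theta^{\rm concon}(\Ga)$. Both sets are $\Ga$-invariant \cite[Proposition 5.2]{KZa}.

\begin{lemma}[cf.\ {\cite[Lemma 5.6]{KZa}}]\label{lem:shrink}
If $g_n\to x\in\Fc_\theta$ and $\xi_n\in\Oc_r^\theta(g_n)$, then $\xi_n\to x$. Consequently $\diam\Oc_r^\theta(g_n)\to0$ whenever $\gap_\theta(g_n)\to+\infty$, and $\La_\theta^{\rm concon}(\Ga)\subset\La_\theta(\Ga)$.
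\end{lemma}

\begin{proof}
Let $(E_{n,\alpha})$ represent $g_n^{-1}\xi_n$. Then $\norm{[g_n]_\alpha E_{n,\alpha}}>r$, so every limit point of $[g_n]_\alpha E_{n,\alpha}$ has image $x_\alpha$. The normalizations of these maps represent $\xi_n$.
\end{proof}

\subsection{Irreducible actions}

Following \cite{KZa}, we call $\Ga$ \emph{strongly $(\Phi_\alpha)_{\alpha\in\theta}$-irreducible} if each finite index subgroup acts irreducibly on each $V_\alpha$, $\alpha\in\theta$. A Zariski dense subgroup has this property, and it has $\La_\theta(\Ga)\ne\emptyset$ \cite{Benoist}. The next lemma is a standard variant of \cite[Lemma 3.8]{KZa}; the finite set goes back to \cite{AMS}.

\begin{lemma}\label{lem:generic}
Suppose $\Ga$ is strongly $(\Phi_\alpha)_{\alpha\in\theta}$-irreducible.
\begin{enumerate}
\item Finitely many conditions of the form $A\Phi_\alpha(\ga)E\ne0$ or $A\Phi_\alpha(\ga^{-1})E\ne0$, with $\alpha\in\theta$ and $A,E\in\End(V_\alpha)$ non-zero, can be met simultaneously by some $\ga\in\Ga$.
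\item There are a finite set $F\subset\Ga$ and $\epsilon\in(0,1)$ with the following property. Given $g,g'\in\Gsf$ and non-zero $E_\alpha\in\End(V_\alpha)$ for $\alpha\in\theta$, some $f\in F$ satisfies
$$
\norm{\Phi_\alpha(uf)E_\alpha}>\epsilon\norm{u}_\alpha\norm{f}_\alpha\norm{E_\alpha}\quad\text{for all }u\in\{g,g'\}\text{ and }\alpha\in\theta.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Hsf$ be the identity component of the Zariski closure of the image of $\Ga$ in $\prod_{\alpha\in\theta}\SL(V_\alpha)$. It acts irreducibly on each $V_\alpha$, so each condition in (1) defines a non-empty Zariski open subset of $\Hsf$. Finitely many such sets have a common point coming from $\Ga$. Part (2) follows from (1) and the compactness of the space of tuples $(A_\alpha,A'_\alpha,E_\alpha)_{\alpha\in\theta}$ of norm one endomorphisms.
\end{proof}

\section{Shadows near an antipodal point}\label{sec:shadows}

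In this section $\sigma\subset\theta$ are non-empty, $\Ga$ is discrete and strongly $(\Phi_\alpha)_{\alpha\in\theta}$-irreducible, $\La_\theta(\Ga)\ne\emptyset$, and $x$ is a $\sigma$-antipodal point. We also write $x$ for its image in $\Fc_\sigma\subset\partial_\sigma X$. Fix $F$ and $\epsilon$ as in Lemma~\ref{lem:generic}, and define
$$
\ell(g):=\sum_{\alpha\in\sigma}\log\norm{g}_\alpha,\qquad
\Ga_*:=\{\ga\in\Ga:J_\alpha(\ga,x)>\epsilon\norm{\ga}_\alpha\text{ for all }\alpha\in\sigma\}.
$$
By Lemma~\ref{lem:generic}(2), every $\ga\in\Ga$ has $\ga f\in\Ga_*$ for some $f\in F$.

\begin{proposition}\label{prop:ordering}
There are an open neighborhood $U$ of $x$ in $\partial_\sigma X$ and $L>0$ such that:
\begin{enumerate}
\item $\ga U\subset\Oc_{\epsilon/2}^\sigma(\ga)$ for all $\ga\in\Ga_*$.
\item If $\ga,\ga'\in\Ga_*$, $\ga U\cap\ga'U\ne\emptyset$, $\ell(\ga)\le\ell(\ga')$, and $\ell(\ga^{-1}\ga')\ge L$, then for all $\alpha\in\sigma$,
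$$
\norm{\ga'}_\alpha\ge\frac\epsilon2\norm{\ga}_\alpha\norm{\ga^{-1}\ga'}_\alpha\quad\text{and}\quad\alpha(\kappa(\ga'))\ge\alpha(\kappa(\ga))+1.
$$
\end{enumerate}
\end{proposition}

The proof rests on the next lemma, which is the only place where we use that $x$ is antipodal. It shows that a sequence which degenerates at $x$ is automatically regular.

\begin{lemma}\label{lem:automatic}
Suppose $\{\beta_n\}\subset\Ga$, $[\beta_n]_\alpha\to T_\alpha$, and $[\beta_n^{-1}]_\alpha\to T'_\alpha$ for all $\alpha\in\sigma$. If $T'_{\alpha_0}x_{\alpha_0}=0$ for some $\alpha_0\in\sigma$, then $\im T_\alpha=x_\alpha$ for all $\alpha\in\sigma$.
\end{lemma}

\begin{proof}
Suppose $\im T_\alpha\not\subset x_\alpha$ for some $\alpha\in\sigma$. By Lemma~\ref{lem:generic}(1) there is $y\in\Ga x$ with
$$
T_\alpha y_\alpha\not\subset x_\alpha\quad\text{and}\quad\im T'_{\alpha_0}\not\subset y^{\alpha_0}.
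$$
Along a subsequence, $\beta_ny\to z\in\La_{\bar\sigma}(\Ga)$. Then $z_\alpha=T_\alpha y_\alpha\ne x_\alpha$, so $z\ne x$.

Let $\lambda$ be a linear form with kernel $y^{\alpha_0}$. The hyperplane $(\beta_ny)^{\alpha_0}$ is the kernel of $\lambda\circ[\beta_n^{-1}]_{\alpha_0}$, and these forms converge to $\lambda\circ T'_{\alpha_0}\ne0$. Hence $z^{\alpha_0}=\ker(\lambda\circ T'_{\alpha_0})$, which contains $x_{\alpha_0}$. So $z$ is not transverse to $x$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ordering}}

Both properties persist when $U$ shrinks and $L$ grows, so we may prove them separately. By the definition of $\Ga_*$, if $T$ has norm one and image $x_\alpha$, with $\alpha\in\sigma$, then
\begin{equation}\label{eqn:aligned}
\norm{[\ga]_\alpha T}>\epsilon\quad\text{for all }\ga\in\Ga_*.
\end{equation}
If $\xi_n\to x$, then by Lemma~\ref{lem:rank one} every limit of representatives of the $\xi_n$ consists of such maps $T$. This gives (1).

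Suppose (2) fails for every $U$ and $L$. Then there are $\ga_n,\ga_n'\in\Ga_*$ which violate its conclusion, and points $\xi_n,\eta_n\to x$, such that $\beta_n:=\ga_n^{-1}\ga_n'$ satisfies
$$
\beta_n\eta_n=\xi_n,\qquad\ell(\beta_n)\to+\infty,\qquad\ell(\ga_n)\le\ell(\ga_n').
$$
Pass to a subsequence so that $[\beta_n]_\alpha\to T_\alpha$ and $[\beta_n^{-1}]_\alpha\to T'_\alpha$ for all $\alpha\in\sigma$, and so that $\norm{\beta_n}_{\alpha_0}\to+\infty$ for some $\alpha_0\in\sigma$. Then $T'_{\alpha_0}T_{\alpha_0}=0$. Also $\norm{\beta_n^{-1}}_{\alpha_0}\to+\infty$, since $\Phi_{\alpha_0}(\beta_n)$ has determinant one.

\medskip
\noindent\textbf{Case 1:} $T_{\alpha_0}x_{\alpha_0}=0$. Lemma~\ref{lem:automatic}, applied to $\{\beta_n^{-1}\}$, gives $\im T'_\alpha=x_\alpha$ for all $\alpha\in\sigma$. By \eqref{eqn:aligned}, for large $n$,
$$
\norm{\ga_n}_\alpha=\norm{\ga_n'\beta_n^{-1}}_\alpha\ge\frac\epsilon2\norm{\ga_n'}_\alpha\norm{\beta_n^{-1}}_\alpha\quad\text{for all }\alpha\in\sigma.
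$$
So $\ell(\ga_n)-\ell(\ga_n')\to+\infty$, a contradiction.

\medskip
\noindent\textbf{Case 2:} $T_{\alpha_0}x_{\alpha_0}\ne0$. Take limits of representatives in the equation $\beta_n\eta_n=\xi_n$. By Lemma~\ref{lem:rank one} we get $T_{\alpha_0}x_{\alpha_0}=x_{\alpha_0}$, and hence $T'_{\alpha_0}x_{\alpha_0}=0$. Lemma~\ref{lem:automatic} now gives $\im T_\alpha=x_\alpha$ for all $\alpha\in\sigma$. In particular $\gap_\sigma(\beta_n)\to+\infty$. By \eqref{eqn:aligned}, the first inequality in (2) holds for large $n$. By \eqref{eqn:gap}, so does the second. This is again a contradiction. \qed

\subsection{Passing to regular elements}

Fix $U$ and $L$ as in Proposition~\ref{prop:ordering}. Since $x$ is a limit point, Lemma~\ref{lem:shrink} provides $g_0\in\Ga$ with
\begin{equation}\label{eqn:g0}
\Oc_{\epsilon^3/2}^\sigma(g_0)\subset U.
\end{equation}
For $k\ge1$ let $\Ga_k:=\{\ga\in\Ga_*:\gap_\theta(\ga)\ge k\}$. Note that this involves all the roots in $\theta$.

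\begin{lemma}\label{lem:extension}
For each $k$ there is a finite set $F_k\subset\Ga$ such that every $\ga\in\Ga$ admits $\ga'\in\ga F_k\cap\Ga_k$ with $\ga'U\subset\ga U$.
\end{lemma}

\begin{proof}
Since $\La_\theta(\Ga)\ne\emptyset$, we can choose $h\in\Ga$ with $\gap_\theta(h)$ as large as we wish. Put $F_k=g_0FhF$. Given $\ga$, apply Lemma~\ref{lem:generic}(2) to $g_0$, $\ga g_0$, and $E_\alpha=\Phi_\alpha(h)$. This gives $f_1\in F$ such that $u:=g_0f_1h$ satisfies
$$
\norm{u}_\alpha>\epsilon\norm{g_0}_\alpha\norm{f_1h}_\alpha\quad\text{and}\quad\norm{\ga u}_\alpha>\epsilon\norm{\ga g_0f_1}_\alpha\norm{h}_\alpha\quad\text{for }\alpha\in\theta.
$$
Apply the lemma again to $u$ and $\ga u$, with $E_\alpha$ representing $x$ for $\alpha\in\sigma$. This gives $f_2\in F$ such that $uf_2$ and $\ga':=\ga uf_2$ lie in $\Ga_*$, and $\norm{uf_2}_\alpha>\epsilon\norm{u}_\alpha\norm{f_2}_\alpha$ for $\alpha\in\sigma$.

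By \eqref{eqn:gap}, $\gap_\theta(\ga')\ge\gap_\theta(h)-C$, where $C$ depends only on $F$ and $\epsilon$. So $\ga'\in\Ga_k$ for a suitable $h$. For $\eta\in U$ and $\alpha\in\sigma$, Proposition~\ref{prop:ordering}(1) gives
$$
J_\alpha(g_0,f_1hf_2\eta)=\frac{J_\alpha(uf_2,\eta)}{J_\alpha(f_1hf_2,\eta)}>\frac\epsilon2\cdot\frac{\norm{uf_2}_\alpha}{\norm{f_1hf_2}_\alpha}>\frac{\epsilon^3}2\norm{g_0}_\alpha.
$$
Thus $uf_2U\subset U$ by \eqref{eqn:g0}, and so $\ga'U\subset\ga U$.
\end{proof}

\section{Uniqueness and ergodicity}\label{sec:uniqueness}

We now prove the general form of Theorem~\ref{thm:main intro}.

\begin{theorem}\label{thm:main}
Let $\sigma\subset\theta\subset\Delta$ be non-empty. Suppose $\Ga<\Gsf$ is discrete and strongly $(\Phi_\alpha)_{\alpha\in\theta}$-irreducible, $\La_\theta(\Ga)\ne\emptyset$, and $\Ga$ has a $\sigma$-antipodal point. If $\phi\in\Cc_{\sigma,\theta}$ and $(\Ga,\phi)$ is of divergence type, then $\partial_\theta X$ carries exactly one $(\Ga,\phi,\delta^\phi(\Ga))$-Patterson--Sullivan measure $\mu$. Moreover, $\mu$ is $\Ga$-ergodic and $\mu(\La_\theta^{\rm concon}(\Ga))=1$.
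\end{theorem}

When $\sigma=\theta$, the assumption $\La_\theta(\Ga)\ne\emptyset$ is automatic.

\begin{remark}
Irreducibility cannot be omitted. A uniform lattice in the upper left copy of $\SL(2,\Rb)$ in $\SL(3,\Rb)$ is transverse. The Dirac mass at its fixed point in $\Pb(\Rb^3)$ is a Patterson--Sullivan measure of every dimension.
\end{remark}

We keep the notation of Section~\ref{sec:shadows}, and we identify subsets of $\partial_\sigma X$ with their preimages in $\partial_\theta X$. Write $\delta=\delta^\phi(\Ga)$, $\phi=\sum c_\alpha\omega_\alpha$, and $s_\alpha=\delta c_\alpha/N_\alpha$. Then $s_\alpha\le0$ for $\alpha\notin\sigma$. A \emph{PS-measure} will mean a $(\Ga,\phi,\delta)$-Patterson--Sullivan measure on $\partial_\theta X$, so that
\begin{equation}\label{eqn:conformal}
\mu(\ga Y)=\int_Y\prod_{\alpha\in\theta}J_\alpha(\ga,\xi)^{-s_\alpha}\,d\mu(\xi).
\end{equation}
Put
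$$
\wt(\ga):=e^{-\delta\phi(\kappa(\ga))}=\prod_{\alpha\in\theta}\norm{\ga}_\alpha^{-s_\alpha}.
$$
The sign condition gives $\phi(\kappa(\ga))\le C\ell(\ga)$ for some $C>0$. Since $\delta<+\infty$, each set $\{\ga\in\Ga:\ell(\ga)\le T\}$ is therefore finite. Below, $\mu$ is an arbitrary PS-measure. Constants implied by $\lesssim$ depend only on the data fixed so far and on any subscripts.

\subsection{Measures of shadows}

\begin{lemma}\label{lem:shadow}
There is $r_0\in(0,1)$ such that, for all $\ga\in\Ga$ and $r\in(0,1)$, the set $S(\ga):=\ga U\cap\Oc_{r_0}^\theta(\ga)$ satisfies
$$
\mu(S(\ga))\gtrsim\wt(\ga),\quad\text{while}\quad\mu(\Oc_r^\sigma(\ga))\lesssim_r\wt(\ga).
$$
In particular, $\mu(\ga U)\asymp\wt(\ga)$ for $\ga\in\Ga_*$.
\end{lemma}

\begin{proof}
On $\ga^{-1}\Oc_r^\sigma(\ga)$ we have $J_\alpha(\ga,\cdot)\asymp_r\norm{\ga}_\alpha$ for $\alpha\in\sigma$. For $\alpha\in\theta\smallsetminus\sigma$ we have $J_\alpha(\ga,\cdot)^{-s_\alpha}\le\norm{\ga}_\alpha^{-s_\alpha}$ everywhere. So the upper bound follows from \eqref{eqn:conformal}.

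For the lower bound, let
$$
Y:=g_0^{-1}\Oc_\epsilon^\theta(g_0)\cap(\ga g_0)^{-1}\Oc_\epsilon^\theta(\ga g_0).
$$
By Lemma~\ref{lem:generic}(2), every $\xi\in\partial_\theta X$ has $f\xi\in Y$ for some $f\in F$. Hence $\mu(Y)\gtrsim1$, and \eqref{eqn:conformal} gives $\mu(\ga g_0Y)\gtrsim\wt(\ga g_0)\gtrsim\wt(\ga)$. By \eqref{eqn:g0}, $g_0Y\subset U$. For $\eta\in Y$ and $\alpha\in\theta$,
$$
J_\alpha(\ga,g_0\eta)=\frac{J_\alpha(\ga g_0,\eta)}{J_\alpha(g_0,\eta)}>\frac{\epsilon\norm{\ga}_\alpha}{\norm{g_0}_\alpha\norm{g_0^{-1}}_\alpha}.
$$
So $\ga g_0Y\subset S(\ga)$ for a suitable $r_0$. The last assertion uses Proposition~\ref{prop:ordering}(1).
\end{proof}

\begin{lemma}\label{lem:overlap}
There are $C_1>0$ and $r_1\in(0,1)$ such that the following holds. If $\ga,\ga'\in\Ga_*$, $\ga U\cap\ga'U\ne\emptyset$, $\ell(\ga)\le\ell(\ga')$, and $\beta=\ga^{-1}\ga'$, then
$$
\wt(\ga')\lesssim\wt(\ga)\wt(\beta),\qquad\ell(\beta)\le\ell(\ga')-\ell(\ga)+C_1,\qquad\ga'U\subset\Oc_{r_1}^\sigma(\ga).
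$$
\end{lemma}

\begin{proof}
For $\alpha\in\sigma$ we have $\norm{\ga'}_\alpha\asymp\norm{\ga}_\alpha\norm{\beta}_\alpha$. This is Proposition~\ref{prop:ordering}(2) if $\ell(\beta)\ge L$, and otherwise $\beta$ lies in a fixed finite set. For $\alpha\in\theta\smallsetminus\sigma$ we have $\norm{\ga'}_\alpha\le\norm{\ga}_\alpha\norm{\beta}_\alpha$ and $s_\alpha\le0$. The first two claims follow. For the third, if $\eta\in U$ and $\alpha\in\sigma$, then
\begin{equation*}
J_\alpha(\ga,\beta\eta)=\frac{J_\alpha(\ga',\eta)}{J_\alpha(\beta,\eta)}>\frac\epsilon2\cdot\frac{\norm{\ga'}_\alpha}{\norm{\beta}_\alpha}\gtrsim\norm{\ga}_\alpha.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:Vitali}
Every $\Ac\subset\Ga_*$ has a subset $\Bc$ such that the sets $\ga U$, $\ga\in\Bc$, are pairwise disjoint and
$$
\mu\Big(\bigcup_{\ga\in\Ac}\ga U\Big)\lesssim\sum_{\ga\in\Bc}\wt(\ga).
$$
\end{lemma}

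\begin{proof}
List $\Ac$ in order of non-decreasing $\ell$. Keep an element $\ga$ if $\ga U$ misses the translates of $U$ by all elements kept earlier. By Lemma~\ref{lem:overlap}, the shadows $\Oc_{r_1}^\sigma(\ga)$ of the kept elements cover $\bigcup_{\ga\in\Ac}\ga U$. Now apply Lemma~\ref{lem:shadow}.
\end{proof}

\subsection{Recurrence}

Let $\Lc\subset\partial_\sigma X$ be the set of points lying in $\ga U$ for infinitely many $\ga\in\Ga_*$.

\begin{lemma}\label{lem:recurrence}
$\mu(\Lc)\gtrsim1$.
\end{lemma}

\begin{proof}
Let $Z_{n,T}$ be the sum of $\wt(\ga)$ over $\ga\in\Ga_*$ with $n\le\ell(\ga)\le T$, and let $C_2=\max_{f\in F}\ell(f)$. Since $\ga F$ meets $\Ga_*$ for every $\ga\in\Ga$,
$$
\sum_{\beta\in\Ga,\ \ell(\beta)\le T-C_2}\wt(\beta)\lesssim Z_{0,T}.
$$
In particular $Z_{0,T}\to+\infty$, by divergence.

Fix $n\ge C_1+C_2$. Let $N$ be the sum of the indicator functions of the sets $\ga U$, over $\ga\in\Ga_*$ with $n\le\ell(\ga)\le T$. Then $\int N\,d\mu\gtrsim Z_{n,T}$. Consider two such elements with $\ell(\ga)\le\ell(\ga')$ and $\ga U\cap\ga'U\ne\emptyset$. By Lemma~\ref{lem:overlap}, $\beta=\ga^{-1}\ga'$ satisfies $\ell(\beta)\le T-C_2$ and
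$$
\mu(\ga U\cap\ga'U)\lesssim\wt(\ga')\lesssim\wt(\ga)\wt(\beta).
$$
Hence $\int N^2\,d\mu\lesssim Z_{n,T}Z_{0,T}$. By the Cauchy--Schwarz inequality, $\mu(N>0)\gtrsim Z_{n,T}/Z_{0,T}$. This ratio tends to $1$ as $T\to+\infty$. Letting $T\to+\infty$ and then $n\to+\infty$ proves the lemma.
\end{proof}

The next lemma recovers regularity in all the roots of $\theta$, almost everywhere.

\begin{lemma}\label{lem:regular}
The set $A:=\bigcap_{k\ge1}\bigcup_{\ga\in\Ga_k}S(\ga)$ has $\mu(A)>0$.
\end{lemma}

\begin{proof}
Fix $k$ and put $B:=\Lc\smallsetminus\bigcup_{\ga\in\Ga_k}\ga U\subset\partial_\sigma X$. We first show that $\mu(B)=0$.

Given $\xi\in B$, choose $\ga_n\in\Ga_*$ with $\xi\in\ga_nU$, $\ell(\ga_n)\le\ell(\ga_{n+1})$, and $\ell(\ga_n^{-1}\ga_{n+1})\ge L$. Proposition~\ref{prop:ordering}(2) gives $\gap_\sigma(\ga_n)\to+\infty$. So the diameter of $\ga_nU$ in $\partial_\sigma X$ tends to zero, by Proposition~\ref{prop:ordering}(1) and Lemma~\ref{lem:shrink}. Thus, for any open set $W\subset\partial_\sigma X$ containing $B$, the sets $\ga U$ with $\ga\in\Ga_*$ and $\ga U\subset W$ cover $B$.

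Apply Lemma~\ref{lem:Vitali} to this family to get $\Bc$. For each $\ga\in\Bc$ choose $\ga'\in\Ga_k$ by Lemma~\ref{lem:extension}. The sets $\ga'U$ are disjoint and lie in $W\smallsetminus B$. Therefore
$$
\mu(B)\lesssim\sum_{\ga\in\Bc}\wt(\ga)\lesssim_k\sum_{\ga\in\Bc}\mu(\ga'U)\le\mu(W\smallsetminus B).
$$
Outer regularity of the pushforward of $\mu$ to $\partial_\sigma X$ gives $\mu(B)=0$.

Now apply Lemma~\ref{lem:Vitali} to $\Ga_k$ to get $\Bc_k$. By Lemmas~\ref{lem:recurrence} and~\ref{lem:shadow},
$$
1\lesssim\mu(\Lc)\le\mu\Big(\bigcup_{\ga\in\Ga_k}\ga U\Big)\lesssim\sum_{\ga\in\Bc_k}\wt(\ga)\lesssim\mu\Big(\bigcup_{\ga\in\Ga_k}S(\ga)\Big).
$$
The constants here do not depend on $k$, and the last union decreases with $k$. Hence $\mu(A)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Existence is \ref{item:existence}. The normalized restriction of a PS-measure to an invariant set of positive measure is again a PS-measure. So Lemma~\ref{lem:regular} forces $\mu(\Ga A)=1$ for every PS-measure $\mu$. By definition $A\subset\La_\theta^{\rm concon}(\Ga)$, and hence $\mu(\La_\theta^{\rm concon}(\Ga))=1$.

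Let $\mu$ and $\nu$ be PS-measures, let $B\subset A$ be Borel, and let $W\subset\partial_\theta X$ be an open set containing $B$. By Lemma~\ref{lem:shrink}, each point of $B$ lies in some $S(\ga)\subset W$ with $\ga\in\Ga_*$. Apply Lemma~\ref{lem:Vitali} to these elements, and Lemma~\ref{lem:shadow} to $\nu$. We get
$$
\mu(B)\lesssim\sum_{\ga\in\Bc}\wt(\ga)\lesssim\sum_{\ga\in\Bc}\nu(S(\ga))\le\nu(W).
$$
So $\mu(B)\lesssim\nu(B)$. Since $\mu(\Ga A)=1$ and both measures are quasi-invariant, $\mu\ll\nu$.

Thus any two PS-measures are equivalent. An invariant set of measure strictly between $0$ and $1$ would produce two mutually singular ones, so every PS-measure is ergodic. Finally, $d\mu/d\nu$ is $\Ga$-invariant by \eqref{eqn:conformal}. Hence it is constant, and $\mu=\nu$. \qed

\subsection{Proof of Corollary~\ref{cor:Anosov}}\label{sec:Anosov}

Let $\abs{\cdot}$ be a word length on the $\Psf_\sigma$-Anosov group $\Ga$. We use the following standard estimate \cite[Lemmas 2.5 and A.7]{BPS}: for $\alpha\in\sigma$,
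\begin{equation}\label{eqn:Anosov}
\norm{\ga\ga'}_\alpha\asymp\norm{\ga}_\alpha\norm{\ga'}_\alpha\quad\text{whenever }\abs{\ga\ga'}=\abs{\ga}+\abs{\ga'}.
\end{equation}
Together with the sign condition, it gives $C\ge1$ such that the sums
$$
Z_m(s)=C^s\sum_{\abs{\ga}=m}e^{-s\phi(\kappa(\ga))}
$$
satisfy $Z_{m+n}(s)\le Z_m(s)Z_n(s)$ for $s\ge0$. Suppose $Z_m(\delta)<1$ for some $m$, where $\delta=\delta^\phi(\Ga)$. Then $\delta>0$, and $Z_m(s)<1$ for some $s\in(0,\delta)$. So the Poincar\'e series converges at $s$, which is impossible. Hence $Z_m(\delta)\ge1$ for all $m$, and $(\Ga,\phi)$ is of divergence type. Every point of $\La_{\bar\sigma}(\Ga)$ is antipodal, so Theorem~\ref{thm:main} applies with $\theta=\Delta$. \qed

\section{Existence of antipodal points}\label{sec:existence}

Let $w_0$ be the longest element of the Weyl group, and write $\Psf=\Psf_\Delta$. A transverse pair in $\Fc_\Delta$ has the form $(g\Psf,gw_0\Psf)$. It spans a flat whose chambers at infinity are the points $gw\Psf$, and each of these depends continuously on the pair.

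\begin{proposition}\label{prop:dichotomy}
Suppose $\Ga<\Gsf$ is Zariski dense and discrete, and let $\La=\La_\Delta(\Ga)$. Exactly one of the following holds.
\begin{enumerate}
\item $\Ga$ has a $\Delta$-antipodal point.
\item There is a Weyl group element $w\notin\{e,w_0\}$ such that $gw\Psf\in\La$ whenever $g\Psf\in\La$ and $gw_0\Psf\in\La$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Lemma 3.6]{Benoist}, $\La$ is Zariski dense, and the pairs $(\ga^+,\ga^-)$ of attracting and repelling points of loxodromic elements of $\Ga$ are dense in $\La\times\La$. Let $\La^{(2)}\subset\La\times\La$ be the open dense set of transverse pairs.

Assume (2). Any $x\in\La$ belongs to a pair $(g\Psf,gw_0\Psf)\in\La^{(2)}$. The limit point $gw\Psf$ is neither equal nor transverse to $x$. So (1) fails.

Conversely, assume (1) fails. For each $w$, let $Y_w$ be the set of pairs $(g\Psf,gw_0\Psf)\in\La^{(2)}$ with $gw\Psf\in\La$. It is closed in $\La^{(2)}$ and $\Ga$-invariant. Let $\ga\in\Ga$ be loxodromic, with $(\ga^+,\ga^-)=(g\Psf,gw_0\Psf)$. Some $z\in\La$ is neither equal nor transverse to $\ga^+$. By the Bruhat decomposition, $z=gnw\Psf$ with $n$ in the unipotent radical of $\Psf$ and $w\notin\{e,w_0\}$. Then $\ga^{-k}z\to gw\Psf$, so $(\ga^+,\ga^-)\in Y_w$. By density, the finitely many sets $Y_w$ with $w\notin\{e,w_0\}$ cover $\La^{(2)}$. One of them has non-empty interior.

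To see that this $Y_w$ is all of $\La^{(2)}$, it suffices to check that $\Ga$ is topologically transitive on $\La^{(2)}$. Take non-empty open sets $U_1\times U_2$ and $W_1\times W_2$ in $\La^{(2)}$. Choose a loxodromic $\ga$ with $\ga^+\in W_1$ and $\ga^-\in U_2$, and points $y\in U_1$ and $z\in W_2$. For large $k$, the pair $(y,\ga^{-k}z)$ lies in $U_1\times U_2$, and its image under $\ga^k$ lies in $W_1\times W_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
In a product of rank one groups, an element $w\notin\{e,w_0\}$ corresponds to a proper non-empty set $I$ of factors. It sends a transverse pair $(x,y)$ to the point with coordinates $x_i$ for $i\in I$ and $y_i$ for $i\notin I$. Since $\La$ is closed and transverse pairs are dense, alternative (2) says that $\La$ splits as a product along $I$. So (1) holds, and Theorem~\ref{thm:main} applies with $\sigma=\theta=\Delta$.
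\end{proof}

\begin{example}\label{ex:convex}
Suppose a discrete, strongly irreducible subgroup $\Ga<\SL(d,\Rb)$ preserves a properly convex domain $\Omega$, and let $\sigma=\{\alpha_1,\alpha_{d-1}\}$. Each point of $\La_\sigma(\Ga)$ is a pair $(p,H)$, where $p\in\partial\Omega$ and $H$ is a supporting hyperplane at $p$. Assume that for one such pair, $p$ is a $C^1$ point which lies in no non-trivial segment of $\partial\Omega$. If $(p',H')\in\La_\sigma(\Ga)$ has $p\in H'$ or $p'\in H$, then $[p,p']\subset\partial\Omega$. So $p'=p$, and then $H'=H$. Hence $(p,H)$ is $\sigma$-antipodal.

The assumption holds when $\Ga$ has rank one in the sense of \cite{Islam,BZ}. This includes the groups of \cite{BenoistIV}, which divide non-strictly convex domains and are not $\Psf_\sigma$-transverse. The Hilbert metric corresponds to the functional $\frac12(\omega_{\alpha_1}+\omega_{\alpha_{d-1}})$. Theorem~\ref{thm:main} treats every functional of divergence type in $\mfa_\sigma^*$, and in $\Cc_{\sigma,\Delta}$ when $\Ga$ is Zariski dense.
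\end{example}

\section{Counterexamples}\label{sec:counter}

\subsection{Proof of Theorem~\ref{thm:counter}(1)}

Let $\Ga_0<\PSL(2,\Rb)$ be the principal congruence subgroup of level $2$, a lattice with three cusps. Put $\Ga=\Ga_0\times\Ga_0$, and choose $\phi$ with
$$
\phi(\kappa(g_1,g_2))=d_{\Hb^2}(o,g_1o)+2d_{\Hb^2}(o,g_2o).
$$
The Poincar\'e series of $\Ga$ is $P(s)P(2s)$, where $P$ is that of $\Ga_0$. So $\delta^\phi(\Ga)=1$, and $(\Ga,\phi)$ is of divergence type.

The boundary $\partial_\Delta X$ contains $\partial\Hb^2\times\overline{\Hb^2}$. Let $z$ be a point of $\Hb^2$ or a parabolic fixed point of $\Ga_0$, and let $b_z$ be the corresponding distance or Busemann function, normalized to vanish at $o$. The measure
$$
\nu_z=\sum_{\ga\in\Ga_0/{\rm Stab}(z)}e^{-2b_z(\ga^{-1}o)}\Dc_{\ga z},
$$
where $\Dc$ denotes a Dirac mass, is conformal of dimension $2$. It is finite, since its mass is a Poincar\'e or Eisenstein series at $s=2$. So the normalization of ${\rm Leb}\otimes\nu_z$ is a $(\Ga,\phi,1)$-Patterson--Sullivan measure. For $z\in\Hb^2$ it gives $\Fc_\Delta$ measure zero. The three cusps give mutually singular measures on $\La_\Delta(\Ga)=\Fc_\Delta$, and their average is not ergodic. \qed

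\subsection{Proof of Theorem~\ref{thm:counter}(2)}

The construction imitates a classical phenomenon. A random walk on $\Zb$ with positive drift visits the negative integers only finitely often, but the expected number of visits is infinite if its negative steps have infinite second moment \cite{Janson}. We produce the drift from the asymmetry between $\norm{g}$ and $\norm{g^{-1}}$ in $\SL(3,\Rb)$, where $\norm{\cdot}$ is the usual operator norm.

\medskip
\noindent\textbf{Step 1: an infinitely generated free group.}
Take two generic matrices in $\SL(3,\Rb)$ with distinct positive eigenvalues. High powers $b,t$ of them freely generate a Zariski dense $\Psf_\Delta$-Anosov group $\Fsf$ (a Schottky group; see \cite{Benoist}). We can arrange that $b$ has smaller spectral radius than $b^{-1}$. Identify $\partial\Fsf$ with the limit set of $\Fsf$ in $\Pb(\Rb^3)$, and write $J=J_{\alpha_1}$ for the cocycle of the standard representation.

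By \eqref{eqn:Anosov} and a passage to the limit, for $g,h\in\Fsf$ and $\eta\in\partial\Fsf$,
\begin{equation}\label{eqn:cancel}
\norm{gh}\asymp\frac{\norm{g}\norm{h}}{\norm{u}\norm{u^{-1}}},\qquad J(g,\eta)\asymp\frac{\norm{g}}{\norm{u}\norm{u^{-1}}},
\end{equation}
where $u$ is the suffix of $g$ that cancels in $gh$, respectively in $g\eta$.

Let $\Ga_0<\Fsf$ be the subgroup freely generated by
$$
a_n:=t^nb^{n^2}t^{-n},\qquad n\ge1.
$$
It is Zariski dense. Indeed, $b$ has positive eigenvalues, so the Zariski closure $\Hsf$ of $\Ga_0$ is the smallest algebraic group containing all $t^nbt^{-n}$ with $n\ge1$. Then $t\Hsf t^{-1}\subset\Hsf$, which forces equality. So $\Hsf$ contains $b$ and is normalized by $\Fsf$. Hence it is normal in $\SL(3,\Rb)$, and so it is the whole group.

Let $\Sc=\{a_n^{\pm1}\}$, and let $n(s)$ be the index of $s\in\Sc$. From now on, ``word'' means a reduced word in $\Sc$. If $\ga\ga'$ is a word, then only a power of $t$ cancels in $\Fsf$ between $\ga$ and $\ga'$. Its length is at most $n(s)$, where $s$ is either the last letter of $\ga$ or the first letter of $\ga'$. So \eqref{eqn:cancel} gives $C_0$ with
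\begin{equation}\label{eqn:loss}
\norm{\ga\ga'}\ge e^{-C_0n(s)}\norm{\ga}\norm{\ga'},\qquad J(\ga,\ga')\ge e^{-C_0n(s)}\norm{\ga},
\end{equation}
where $\ga'$ is finite in the first inequality and infinite in the second.

Let $\delta=\delta^{\omega_{\alpha_1}}(\Ga_0)\in(0,+\infty)$ and $\wt(\ga)=\norm{\ga}^{-\delta}$. By the choice of $b$, there are $0<\lambda<\lambda'$ with
$$
\wt(a_n)=e^{-\lambda n^2+O(n)}\quad\text{and}\quad\wt(a_n^{-1})=e^{-\lambda'n^2+O(n)}.
$$

\medskip
\noindent\textbf{Step 2: its Patterson--Sullivan measure.}
For $r>0$, let $Z_m(r)$ be the sum of $(e^{C_0n(s_1)}/\norm{\ga})^r$ over the words $\ga=s_1\cdots s_m$. By \eqref{eqn:loss}, $Z_{m+m'}\le Z_mZ_{m'}$. Since $Z_1(r)<+\infty$ for all $r>0$, each $Z_m$ is finite and continuous. As in Section~\ref{sec:Anosov}, $Z_m(\delta)\ge1$ for all $m$. Splitting off the first letter with \eqref{eqn:loss} shows that $Z_{m+1}(\delta)$ is at most a constant times the sum of $\wt$ over the words of length $m$. So $\sum_{\Ga_0}\wt=+\infty$. By Theorem~\ref{thm:main}, $\Ga_0$ has a Patterson--Sullivan measure $\nu$ of dimension $\delta$ on $\partial\Fsf$, concentrated on conical limit points.

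We next describe these points. By \eqref{eqn:cancel}, if $\eta\in\partial\Fsf$ lies in $\Oc_r^{\{\alpha_1\}}(\ga)$, then $\ga$ is within a distance $D=D(r)$ of the ray to $\eta$ in the Cayley tree of $\Fsf$. The quotient of this tree by $\Ga_0$ consists of a ray of $t$-edges, a loop of $n^2$ $b$-edges at its $n$-th vertex for each $n\ge1$, and hanging trees. So a conical limit point is an infinite word $\eta=s_1s_2\cdots$.

Put $\ga_m=s_1\cdots s_m$. The ray to $\eta$ is covered by the segments $[\ga_m,\ga_{m+1}]$. On each segment, the distance to $\Ga_0$ equals the distance to the nearer endpoint. Hence
\begin{equation}\label{eqn:prefix}
\{\ga\in\Ga_0:\eta\in\Oc_r^{\{\alpha_1\}}(\ga)\}\subset\{\ga_m\beta:m\ge0,\ \beta\in\Ga_0,\ \abs{\beta}_{\Fsf}\le2D\}.
\end{equation}

Let ${\rm Cyl}(\ga)$ be the set of infinite words beginning with $\ga$. It has positive $\nu$-measure, by quasi-invariance. Now ${\rm Cyl}(s)$ is the $s$-translate of the complement of ${\rm Cyl}(s^{-1})$, and ${\rm Cyl}(\ga s)=\ga\,{\rm Cyl}(s)$ when $\ga s$ is a word. So conformality and \eqref{eqn:loss} give
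$$
\wt(\ga)\wt(s)\lesssim\nu({\rm Cyl}(\ga s))\le e^{2\delta C_0n(s)}\wt(\ga)\wt(s).
$$
Summing over $s$ gives $\nu({\rm Cyl}(\ga))\asymp\wt(\ga)$. Regard $s_1,s_2,\dots$ as a random process with law $\nu$. We conclude that there are $c,C>0$ with
\begin{equation}\label{eqn:transition}
c\,\wt(s)\le\nu(s_{m+1}=s\mid s_1,\dots,s_m)\le q(s):=e^{Cn(s)}\wt(s)
\end{equation}
for all $s\ne s_m^{-1}$.

\medskip
\noindent\textbf{Step 3: two homomorphisms with positive drift.}
We use the strong law for martingale differences: if they are bounded in $L^p$ for some $p>1$, then their averages tend to zero almost surely \cite[Theorem 2.18]{HH}.

Let $e_n:\Ga_0\to\Zb$ be the exponent sum of $a_n$. Since $\lambda<\lambda'$, we can fix $N$ with $q(a_N^{-1})\le\min\{\frac12,\frac c4\wt(a_N)\}$. By \eqref{eqn:transition}, almost surely the letter $a_N^{-1}$ has upper frequency at most $q(a_N^{-1})$. Hence $a_N$ has lower frequency at least $\frac c2\wt(a_N)$. So, almost surely,
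$$
\liminf_{m\to+\infty}\frac{e_N(\ga_m)}{m}\ge2\tau,\quad\text{where }\tau:=\frac c8\wt(a_N).
$$
Put $k_n=\lceil e^{2\lambda n^2/3}\rceil$ and $Q_n=q(a_n)+q(a_n^{-1})=e^{-\lambda n^2+O(n)}$. Then
$$
\sum_nk_n^{5/4}Q_n<+\infty\quad\text{and}\quad\wt(a_n)k_n^2\to+\infty.
$$
Fix $M>N$ with $\sum_{n\ge M}k_nQ_n\le\min\{\tau,1\}$, and define a homomorphism $\chi:\Ga_0\to\Zb$ by
$$
\chi:=e_N-\sum_{n\ge M}k_ne_n.
$$
The strong law with $p=5/4$ gives $\liminf\chi(\ga_m)/m\ge\tau$. Thus
\begin{equation}\label{eqn:drift}
\chi(\ga_m)\to+\infty\quad\text{and}\quad e_N(\ga_m)\to+\infty\quad\nu\text{-almost surely.}
\end{equation}

We claim that nevertheless
\begin{equation}\label{eqn:negative}
\sum_{\ga\in\Ga_0,\ \chi(\ga)<0}\wt(\ga)=+\infty.
\end{equation}
For large $n$, let $\Bc_n$ be the set of words which contain neither $a_n$ nor $a_n^{-1}$ and have $\chi<k_n/2$. Each $\abs{\chi(s_j)}$ has mean at most $2$. So for $1\le m\le k_n/8$, Markov's inequality gives
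$$
\nu(\ga_m\in\Bc_n)\ge1-\tfrac12-k_nQ_n\ge\tfrac14.
$$
Summing over $m$ gives $\sum_{\Bc_n}\wt\gtrsim k_n$. The words $\ga a_n\ga'$ with $\ga,\ga'\in\Bc_n$ are distinct and have $\chi<0$. They satisfy $\wt(\ga a_n\ga')\ge\wt(\ga)\wt(a_n)\wt(\ga')$. So the sum in \eqref{eqn:negative} is $\gtrsim\wt(a_n)k_n^2$ for all large $n$, which proves the claim.

\medskip
\noindent\textbf{Step 4: the group.}
Define
$$
\Ga:=\{(\ga,\ga')\in\Ga_0\times\Ga_0:\chi(\ga)+e_N(\ga')=0\},
$$
and choose $\phi$ with $\phi(\kappa(g,g'))=\log\norm{g}+\log\norm{g'}$. The group $\Ga$ is discrete and contains $[\Ga_0,\Ga_0]\times[\Ga_0,\Ga_0]$. So it is Zariski dense, and its limit set is $\La_\Delta(\Ga_0)\times\La_\Delta(\Ga_0)$. View $\nu$ as a measure on $\La_\Delta(\Ga_0)\subset\La_\Delta(\Fsf)\cong\partial\Fsf$. Then $\mu=\nu\otimes\nu$ is a $(\Ga,\phi,\delta)$-Patterson--Sullivan measure on $\La_\Delta(\Ga)$.

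The sequence $e_N(\ga_m)$ has steps of size at most one. By \eqref{eqn:drift}, it almost surely takes every value $j\ge1$. Hence
$$
\sum_{e_N(\ga')=j}\wt(\ga')\gtrsim\sum_{e_N(\ga')=j}\nu({\rm Cyl}(\ga'))\ge1.
$$
With \eqref{eqn:negative}, this shows that the Poincar\'e series of $\Ga$ diverges at $\delta$. It converges at every $s>\delta$, because that of $\Ga_0\times\Ga_0$ does. So $\delta^\phi(\Ga)=\delta$, and $(\Ga,\phi)$ is of divergence type.

Finally, let $\eta,\eta'$ be infinite words satisfying \eqref{eqn:drift}, and fix $r$. If $(\eta,\eta')\in\Oc_r^\Delta(\ga,\ga')$, then $\eta\in\Oc_r^{\{\alpha_1\}}(\ga)$ and $\eta'\in\Oc_r^{\{\alpha_1\}}(\ga')$. By \eqref{eqn:prefix} and \eqref{eqn:drift}, for each $T$ only finitely many such $\ga$ have $\chi(\ga)\le T$, and only finitely many such $\ga'$ have $e_N(\ga')\le T$. So only finitely many such pairs satisfy $\chi(\ga)+e_N(\ga')=0$. Thus $(\eta,\eta')$ is not a conical limit point of $\Ga$, and $\mu(\La_\Delta^{\rm con}(\Ga))=0$. \qed

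\end{document}
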